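# Sweedler theory beyond local presentability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasilakopoulou proved that $\mathcal V$-categories are enriched in $\mathcal V$-cocategories, and $\mathcal V$-modules in $\mathcal V$-comodules, when $\mathcal V$ is locally presentable. We prove this for all cowellpowered locally bounded closed categories, for those with projective generators, and for sup-lattices. We also extend it to coloured operads and their modules. Finally, we show by example that boundedness cannot simply be dropped.

## 1. Introduction

### Known results

Sweedler [Sw] constructed the universal measuring coalgebra $P(A,B)$ of two algebras over a field, and Wraith observed that it enriches algebras in coalgebras. See [Ba1, Po, AJ] for other bases.

The main theorems of Vasilakopoulou's thesis [V1, §§7.4, 7.7] are many-object versions. For a **locally presentable** closed symmetric monoidal category $\mathcal V$, they enrich $\mathcal V\text{-Cat}$ in $\mathcal V\text{-Cocat}$ and $\mathcal V\text{-Mod}$ in $\mathcal V\text{-Comod}$. The thesis proposes coloured operads as the next case.

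Later work allows braided bases [HLV1, HLV2, V3], constructs the associated enriched fibrations [V2], and treats duoidal categories, including one-coloured operads [LV]. The strongest many-object theorem is due to Aravantinos-Sotiropoulos and Vasilakopoulou [AV]; see also [ATV]. It makes both enrichments tensored and cotensored, in any locally presentable, fibrant, braided monoidal closed double category. Coloured operads are left there as future work.

All these general theorems assume local presentability, and use it to apply an adjoint functor theorem to comonoids. The one-object results of [AGV] use other hypotheses, but these include the existence of cofree comonoids.

### New results

A locally small cocomplete category $\mathcal K$ is *locally bounded* ([FK], [Ke, §6.1], [LP]) if it has the following data.

* **(B1)** A factorization system $(\mathcal E,\mathcal M)$, with $\mathcal E$ consisting of epimorphisms and $\mathcal M$ of monomorphisms, in which every family of $\mathcal E$-maps with common domain, even a large one, has a cointersection.
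* **(B2)** A set $\mathcal G$ of *generators*, meaning that $\sum_{G\in\mathcal G}\mathcal K(G,X)\cdot G\to X$ lies in $\mathcal E$ for every $X$.
* **(B3)** A regular cardinal $\alpha$ such that each map from a generator to an $\alpha$-directed union of $\mathcal M$-subobjects factors through one of them.

A monoidal category satisfies **(LB)** if it is locally bounded, $\mathcal E$ is stable under tensoring, and either the category is $\mathcal E$-cowellpowered or its generators are $\mathcal E$-projective.

Section 3 defines *shapes*. Each shape has categories $\mathrm{Alg}$ and $\mathrm{Coalg}$ of algebras and coalgebras with varying sets of colours. Examples are categories and cocategories, modules and comodules, and coloured operads and cooperads.

**Theorem A.** *Let $\mathcal V$ be a complete and cocomplete closed braided monoidal category that satisfies (LB), or let $\mathcal V$ be the category $\mathrm{Sup}$ of sup-lattices. Fix a shape, planar unless $\mathcal V$ is symmetric.*

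1. *$\mathrm{Coalg}$ is complete and biclosed monoidal, and cofree coalgebras exist.*
2. *$\mathrm{Alg}$ is a tensored and cotensored $\mathrm{Coalg}$-enriched category, with*
$$\mathrm{Alg}(C\triangleright A,B)\cong \mathrm{Coalg}(C,P(A,B))\cong \mathrm{Alg}(A,[C,B]).$$
*The colours of $P(A,B)$ are the functions from the colours of $A$ to those of $B$.*
3. *The forgetful functors $\mathcal V\text{-Comod}\to\mathcal V\text{-Cocat}\to\mathrm{Set}$ preserve these hom-objects, their composition and their identities.*

Every locally presentable closed braided category satisfies (LB). So Theorem A contains the theorems of [V1] and the results of [AV] for $\mathcal V$-categories and modules. It also covers bases that are not locally presentable, such as complete bornological vector spaces, locally convex spaces and $k$-spaces (Section 6). For $\mathrm{Sup}$ it gives Sweedler homs of quantales and quantaloids. The tensor product need not preserve monomorphisms.

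**Theorem B.** *There is a complete and cocomplete, wellpowered and cowellpowered, abelian, closed symmetric monoidal category with a projective generator in which some pair of monoids has no universal measuring comonoid.*

With $\mathcal E$ the epimorphisms, this category satisfies every part of (LB) except (B3).

Our operadic result uses the Hadamard product, not the arithmetic product envisaged in [AV]. We do not treat general double categories, and we leave open whether the last clause of (LB) is needed.

## 2. A terminal coalgebra theorem

Let $\mathcal K$ be locally small and cocomplete and satisfy (B1) and (B2). Recall that $\mathcal E$ contains the regular epimorphisms and is closed under cointersections, and that $gf\in\mathcal E$ implies $g\in\mathcal E$.

Let $(F_a)_{a\in\Lambda}$ be a set of endofunctors of $\mathcal K$. An *$F$-coalgebra* is an object $C$ with maps $\delta_a:C\to F_aC$. The forgetful functor creates all colimits that exist in $\mathcal K$. A *quotient* is a coalgebra morphism lying in $\mathcal E$. A coalgebra is *simple* if all its quotients are invertible.

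**Lemma 2.1.** *Every coalgebra has a simple quotient. There is at most one morphism from a given coalgebra to a simple one.*

*Proof.* Let $q:C\to C'$ be the cointersection of all quotients of $C$. If $r$ is a quotient of $C'$, then $rq$ is a quotient of $C$, so $srq=q$ for some $s$. Thus the epimorphism $r$ is a split monomorphism, hence invertible.

The coequalizer of two morphisms into a simple coalgebra is a quotient, hence invertible. ∎

Building terminal coalgebras as quotients of sums of small subcoalgebras is a classical idea [AM, Ba2, KM]. Here we have no supply of small subcoalgebras, because $F_a$ need not preserve monomorphisms. We use instead a solution set condition "up to epimorphism".

Call $(F_a)$ *tame* if there is a class $\mathcal Q\supseteq\mathcal G$ of objects and, for each $P\in\mathcal Q$ and $a\in\Lambda$, a **set** of *tests*
$$P\xrightarrow{\ t\ }W\xleftarrow{\ c\ }F_aQ,\qquad Q\in\mathcal Q,\quad c\text{ an epimorphism},$$
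with the following property. For every $g:P\to F_aM$ there are a test and maps $u:Q\to M$ and $w:W\to F_aM$ with $wt=g$ and $wc=F_au$.

**Theorem 2.2.** *If $(F_a)$ is tame, every class $\mathcal P$ of $F$-coalgebras closed under coproducts and quotients has a terminal object.*

*Proof.* A *pattern* assigns an object $P_v\in\mathcal Q$ to each finite word $v$ in $\Lambda$, with $P_\emptyset\in\mathcal G$. It also assigns to each pair $(v,a)$ a test
$$P_v\xrightarrow{t_{va}}W_{va}\xleftarrow{c_{va}}F_aP_{va}.$$
By induction on the length of $v$, there is only a set of choices at each word. So patterns form a set.

A *realization* of a pattern in a coalgebra $C$ is a family $r_v:P_v\to C$ such that for each $(v,a)$ there is $w:W_{va}\to F_aC$ with
$$w\,t_{va}=\delta_ar_v,\qquad w\,c_{va}=F_ar_{va}.$$
Morphisms carry realizations to realizations. Applying tameness recursively to the maps $\delta_ar_v$ shows that every map from a generator to $C$ is the root $r_\emptyset$ of a realization of some pattern.

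*Claim: a pattern has at most one realization in a simple coalgebra $C$.* Let $r,r'$ be two realizations, and let $q:C\to C'$ be the coequalizer in $\mathcal K$ of $r,r':\sum_vP_v\to C$. Fix $(v,a)$, with witnesses $w,w'$. Then
$$(F_aq)\,w\,c_{va}=F_a(qr_{va})=F_a(qr'_{va})=(F_aq)\,w'c_{va}.$$
Cancel the epimorphism $c_{va}$ and precompose with $t_{va}$. This gives $(F_aq)\delta_ar_v=(F_aq)\delta_ar'_v$. Hence each $(F_aq)\delta_a$ factors through $q$, which makes $q$ a quotient of coalgebras. So $q$ is invertible and $r=r'$.

For each pattern realized in some member of $\mathcal P$, choose one such member. Let $Z\in\mathcal P$ be a simple quotient of their coproduct. Given $C\in\mathcal P$, let $Z'\in\mathcal P$ be a simple quotient of $Z+C$, with induced morphism $m:Z\to Z'$.

A map $z$ from a generator to $Z'$ is the root of a realization of some pattern. That pattern also has a realization $r$ in $Z$, and the claim gives $z=mr_\emptyset$. Thus every such $z$ factors through $m$, and $m\in\mathcal E$ by (B2). Since $Z$ is simple, $m$ is invertible. We obtain a morphism $C\to Z$, which is unique by Lemma 2.1. ∎

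**Lemma 2.3.** *Let $\mathcal K$ be locally bounded, and either $\mathcal E$-cowellpowered or with $\mathcal E$-projective generators. If each $F_a$ preserves $\mathcal E$ and directed colimits, then $(F_a)$ is tame.*

*Proof.* Let $\mathcal Q$ consist of the coproducts of generators. Fix $P\in\mathcal Q$ and a regular cardinal $\beta\ge\alpha$ exceeding its number of summands.

Given $g:P\to F_aM$, take the map $R\to M$ of (B2). The object $R$ is the $\beta$-directed colimit of its subcoproducts $Q$ with fewer than $\beta$ summands. Hence $\sum_QF_aQ\to F_aR\to F_aM$ lies in $\mathcal E$. So $F_aM$ is the $\beta$-directed union of the $\mathcal M$-images $W_Q$ of the maps $F_aQ\to F_aM$. By (B3), applied to each summand of $P$, the map $g$ factors through one $W_Q$.

Up to isomorphism there is only a set of coproducts $Q$ of fewer than $\beta$ generators. In the cowellpowered case, take as tests all maps from $P$ to representative $\mathcal E$-quotients of these $F_aQ$. In the projective case, $P\to W_Q$ lifts to $F_aQ$, so the tests with $c=1$ suffice. ∎

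## 3. Shapes and measurings

In this section $\mathcal V$ is any complete and cocomplete closed braided monoidal category.

### Shapes

Let $\mathcal O$ be a small multicategory, planar or symmetric. We allow the symmetric case only if $\mathcal V$ is symmetric. Suppose each object $s$ has a set $\partial s$ of *ports*, and each operation $\omega:s_1,\dots,s_n\to s_0$ has an equivalence relation on $\partial s_0\sqcup\dots\sqcup\partial s_n$.

For a set $X$, let $X^\omega$ be the set of labellings $e=(e_0,\dots,e_n)$, with $e_i\in X^{\partial s_i}$, that are constant on equivalence classes. These data form a *shape* if, for every $X$:

* **(S1)** $X^\omega$ is the diagonal when $\omega$ is an identity.
* **(S2)** Forgetting $e_1,\dots,e_n$ gives a bijection
$$\{(e,d^1,\dots,d^n): e\in X^\omega,\ d^i\in X^{\omega_i},\ d^i_0=e_i\}\to X^{\omega(\omega_1,\dots,\omega_n)}.$$
* **(S3)** In the symmetric case, permuting the inputs of $\omega$ permutes its labellings accordingly.

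The pairs $(s,x)$ with $x\in X^{\partial s}$, and the pairs $(\omega,e)$ with $e\in X^\omega$, are then the objects and operations of a multicategory $\mathcal O_X$.

A *collection* $M$ with *colours* $X$ is a family of objects $M(s,x)\in\mathcal V$. A morphism $\varphi:M\to M'$ consists of a function on colours, also written $\varphi$, and maps $M(s,x)\to M'(s,\varphi x)$. This defines a category $\mathrm{Col}$. Put
$$M[e]=M(s_1,e_1)\otimes\dots\otimes M(s_n,e_n),\qquad M_\omega(x)=\sum_{e\in X^\omega,\ e_0=x}M[e].$$
Both are functorial in $M$.

An *algebra* is a collection $A$ with maps $\mu_e:A[e]\to A(s_0,e_0)$ making it an $\mathcal O_X$-algebra. A *precoalgebra* is a collection $C$ with arbitrary maps $\delta_\omega:C(s_0,x)\to C_\omega(x)$. It is a *coalgebra* if $\delta_{\mathrm{id}}=1$, if $\delta$ is equivariant in the symmetric case, and if
$$\delta_{\omega(\omega_1,\dots,\omega_n)}=\Big(\sum_e\delta_{\omega_1}\otimes\dots\otimes\delta_{\omega_n}\Big)\delta_\omega$$
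under the identification given by (S2). Morphisms are morphisms of collections preserving the structure.

**Examples.**

* *Categories.* Take the terminal planar multicategory, with two ports and labellings given by paths $(x_0,\dots,x_n)$. This gives $\mathcal V\text{-Cat}$ and $\mathcal V\text{-Cocat}$ of [V1].
* *Modules.* Add an object with one port, and the operations describing $A(x_0,x_1)\otimes\dots\otimes A(x_{n-1},x_n)\otimes\Psi(x_n)\to\Psi(x_0)$. This gives $\mathcal V\text{-Mod}$ and $\mathcal V\text{-Comod}$.
* *Operads.* Take the multicategory of trees whose algebras are symmetric operads, with $\partial n=\{0,\dots,n\}$ and labellings given by edge colourings. Then $\mathcal O_X$-algebras are $X$-coloured symmetric operads [BM2]. Coalgebras are counital coloured cooperads, defined by decompositions along trees, with no conilpotence condition. Allowing marked vertices gives shapes for an operad together with an algebra or a module.

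Everything below also holds when ports and colours are sorted into a fixed set of types, with products and exponentials formed typewise. This covers the two-indexed modules of [AV].

### Measurings

For collections with colours $X$ and $Y$, the *Hadamard product* has colours $X\times Y$ and components $M(s,x)\otimes M'(s,y)$. Its unit has one colour and all components $I$. The functor $-\otimes M$ has a right adjoint $[M,-]$, where $[M,M']$ has colours $Y^X$ and
$$[M,M'](s,k)=\prod_{x\in X^{\partial s}}[M(s,x),M'(s,k\cdot x)].$$
Here $k\cdot x$ is evaluation at each port. The same formula with the other internal hom of $\mathcal V$ gives a right adjoint of $M\otimes-$. The category $\mathrm{Col}$ is complete: take the limit of the colour sets, then limits of components.

The braiding gives isomorphisms $\sigma:M[e]\otimes M'[d]\to(M\otimes M')[(e,d)]$. These are the $n$-fold constraints of the strong monoidal functor $\otimes:\mathcal V\times\mathcal V\to\mathcal V$. By [JS, §5] they are compatible with regrouping factors and with the associativity and unit constraints. In the symmetric case they are also compatible with permutations.

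Since $(X\times Y)^\omega=X^\omega\times Y^\omega$, it follows that the maps $(\sum\sigma)(\delta_\omega\otimes\delta_\omega)$ make the Hadamard product of two coalgebras a coalgebra, and make $\mathrm{Coalg}$ monoidal.

Let $A,B$ be algebras and $C$ a precoalgebra. A morphism of collections $\psi:A\otimes C\to B$ is a *measuring* if, on every $A[e]\otimes C(s_0,x)$,
$$\psi\,(\mu_e\otimes1)=\big\langle\,\mu_{\psi(e,d)}\,\psi^{\otimes n}\sigma\,\big\rangle_{d}\ (1\otimes\delta_\omega).\tag{1}$$
Here $\langle\ \rangle_d$ denotes the map out of $\sum_{d_0=x}A[e]\otimes C[d]$ with the given components. Measurings by the unit coalgebra are exactly algebra morphisms.

The next lemma is the convolution calculus of [Sw, BM1, V1] for a general shape.

**Lemma 3.1.** *Let $C,D$ be coalgebras and $A,B,B'$ algebras.*

1. *If $\psi:A\otimes C\to B$ and $\chi:B\otimes D\to B'$ are measurings, then $\chi(\psi\otimes1)$ is a measuring by $C\otimes D$.*
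2. *$[C,B]$ is an algebra, and measurings $A\otimes C\to B$ correspond to algebra morphisms $A\to[C,B]$.*
3. *The canonical isomorphism $[C,[D,B]]\cong[C\otimes D,B]$ is an isomorphism of algebras.*
4. *There is an algebra $C\triangleright A$ such that measurings $A\otimes C\to B$ correspond naturally to algebra morphisms $C\triangleright A\to B$.*

*Proof.* 1. In $\chi(\psi(\mu_e\otimes1)\otimes1)$, substitute equation (1) for $\psi$ and then for $\chi$. By compatibility of $\sigma$ with associativity, the result is the right side of (1) for $C\otimes D$.

2. By adjunction, there are unique maps $\mu_k$ on $[C,B]$ for which $\mathrm{ev}:[C,B]\otimes C\to B$ satisfies (1). Equation (1) for $\psi$ then says exactly that its transpose preserves the structure maps.

It remains to check the axioms. Apply (1) to $\mathrm{ev}\,(\mu_k(\bigotimes_i\mu_{k^i})\otimes1)$, first for $\omega$ and then for each $\omega_i$. The resulting map first applies $(\sum\bigotimes_i\delta_{\omega_i})\delta_\omega$, then reshuffles and evaluates, and finally applies $\mu(\bigotimes_i\mu)$ in $B$. By (S2) and the composition laws of $C$ and $B$, this is the right side of (1) for $\omega(\omega_1,\dots,\omega_n)$. Uniqueness gives the composition law for $[C,B]$. The identity and equivariance laws follow by the same uniqueness from those of $C$ and $B$.

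3. This isomorphism is the transpose of a composite of two evaluations. Apply parts 1 and 2.

4. Let $X$ be the colour set of $A\otimes C$. The free $\mathcal O_X$-algebra monad is built from colimits and finite tensor products, so it preserves reflexive coequalizers. Its algebras therefore form a cocomplete category [Li].

Let $L$ be free on $A\otimes C$, and let $\psi$ be the insertion of generators. Define $C\triangleright A$ by jointly coequalizing, in $\mathcal O_X$-algebras, the pairs of maps into $L$ given by the two sides of (1). This has the required property for maps that are the identity on colours. For a general colour map $f$, apply this to the $\mathcal O_X$-algebra $(s,x)\mapsto B(s,fx)$. ∎

## 4. Proof of Theorem A

**Proposition 4.1.** *Under the hypotheses of Theorem A, the following functors of $C\in\mathrm{Coalg}$ are representable:*

* *morphisms of collections from $C$ to a fixed collection;*
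* *cones from $C$ to a fixed small diagram of coalgebras;*
* *coalgebra morphisms $C\otimes D\to D'$, and likewise $D\otimes C\to D'$;*
* *measurings $A\otimes C\to B$.*

Each of these is a subfunctor of $\mathrm{Col}(-,H)$, where $H$ is the given collection, a limit, or an internal hom. The representing object will have the same colours as $H$.

*Proof.* Consider *pairs* $(C,h)$ consisting of a precoalgebra and a morphism of collections $h:C\to H$. Let $\mathcal P$ be the class of pairs for which $C$ is a coalgebra and $h$ lies in the subfunctor. We need a terminal object of $\mathcal P$.

*Step 1: descent.* Call a family of morphisms of pairs $(C_i,h_i)\to(C,h)$ *covering* if, for each $(s,x)$, the maps $C_i(s,x')\to C(s,x)$ with $x'\mapsto x$ are jointly epic.

Every condition defining $\mathcal P$, including each coalgebra axiom, equates two maps with domain $K\otimes C(s,x)\otimes K'$, for fixed $K,K'\in\mathcal V$. Both maps are natural in the pair. Tensoring is a left adjoint, so it preserves jointly epic families. Hence a pair covered by members of $\mathcal P$ lies in $\mathcal P$.

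*Step 2: fixing colours.* Let $Y$ be the colour set of $H$. Let $\mathcal P_Y\subseteq\mathcal P$ consist of the pairs for which $h$ is the identity on colours. Given $(C,h)\in\mathcal P$, put
$$C'(s,y)=\sum_{hx=y}C(s,x).$$
There is a unique structure of a pair on $C'$, with identity colour map, making the inclusion $C\to C'$ a morphism of pairs. This morphism is covering, so $C'\in\mathcal P_Y$. Every morphism from $(C,h)$ to a member of $\mathcal P_Y$ factors uniquely through it. So a terminal object of $\mathcal P_Y$ is terminal in $\mathcal P$.

*Step 3: applying Theorem 2.2.* Let $\mathcal K=\mathcal V^J$, where $J$ is the set of objects of $\mathcal O_Y$. For an operation $\omega$ with output $s_0$, define $F_\omega M$ to have components $M_\omega(y)$ at $(s_0,y)$ and the terminal object elsewhere. Let $F_*$ be constant at $H$.

Pairs with identity colour map are exactly $F$-coalgebras. By Step 1, $\mathcal P_Y$ is closed under coproducts and quotients.

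Suppose $\mathcal V$ satisfies (LB). Give $\mathcal K$ the componentwise factorization system, and take as generators those of $\mathcal V$ placed in a single component. Then $\mathcal K$ satisfies the hypotheses of Lemma 2.3. Finite tensor products, coproducts and constant functors preserve $\mathcal E$ and directed colimits. So the family is tame, and Theorem 2.2 gives the terminal object.

For $\mathrm{Sup}$, the terminal object is constructed in Section 5. ∎

*Proof of Theorem A.* The first three cases of Proposition 4.1 give part 1. Let $P(A,B)$ represent measurings. Lemma 3.1 then gives the displayed bijections.

Writing composition in diagrammatic order, let $P(A,B)\otimes P(B,B')\to P(A,B')$ classify the composite of the universal measurings. Let $I\to P(A,A)$ classify the identity. The associativity and unit laws hold because their two sides classify the same measuring. The underlying category is $\mathrm{Alg}$, since measurings by $I$ are algebra morphisms.

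Lemma 3.1 also gives bijections, natural in $D$,
$$\mathrm{Coalg}(D,P(A,[C,B]))\cong\mathrm{Alg}(A,[D,[C,B]])\cong\mathrm{Coalg}(D\otimes C,P(A,B)),$$
$$\mathrm{Coalg}(D,P(C\triangleright A,B))\cong\mathrm{Alg}(A,[C,[D,B]])\cong\mathrm{Coalg}(C\otimes D,P(A,B)).$$
They are induced by composition with the measurings $[C,B]\otimes C\to B$ and $A\otimes C\to C\triangleright A$. By Yoneda, they exhibit $[C,B]$ as a cotensor and $C\triangleright A$ as a tensor. This proves part 2.

The strict monoidal functor $\mathcal V\text{-Comod}\to\mathcal V\text{-Cocat}$ has left adjoint $C\mapsto(C,0)$. A measuring between two modules by $(C,0)$ is just a measuring between their categories by $C$. So the universal measuring of modules restricts to the universal measuring of categories. On colours, the latter is evaluation of functions. These restrictions preserve composite and identity measurings, which proves part 3. ∎

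## 5. Sup-lattices

Let $\mathcal V=\mathrm{Sup}$ [JT], with $\mathcal E$ the surjections. Conditions (B1) and (B2) hold, so Lemma 2.1 applies. We construct a terminal object of $\mathcal P_Y$ by approximating each member from below by small ones.

Write $R_\lambda$ for the cumulative hierarchy of sets. Choose a limit ordinal $\lambda$ such that $R_\lambda$ contains all the fixed data defining $\mathcal P_Y$, and put $\kappa=|R_\lambda|$. Take representatives of all members of $\mathcal P_Y$ whose components have size at most $2^\kappa$. Let $Z\in\mathcal P_Y$ be a simple quotient of their coproduct. By Lemma 2.1, it suffices to construct a morphism $C\to Z$ for each $(C,h)\in\mathcal P_Y$.

Choose a limit ordinal $\theta>\lambda$ with $(C,h)\in R_\theta$. Let $N$ range over the elementary submodels of $(R_\theta,\in)$ of size $\kappa$ with $R_\lambda\cup\{(C,h)\}\subseteq N$. By Löwenheim–Skolem, these are directed under inclusion and their union is $R_\theta$.

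For a sup-lattice $L\in N$, let $L^N$ be the sup-lattice generated by symbols $[x]$, for $x\in L\cap N$, subject to
$$\Big[\bigvee A\Big]=\bigvee_{x\in A\cap N}[x]\qquad(A\subseteq L,\ A\in N).$$
It has size at most $2^\kappa$. For a function $f\in N$ and a subset $A\in N$ of its domain, elementarity gives $f(A)\cap N=f(A\cap N)$. So $[x]\mapsto[fx]$ makes $(-)^N$ a functor on the morphisms lying in $N$. If $L\in R_\lambda$, all its subsets lie in $N$, so $L^N\cong L$ naturally.

**Lemma 5.1.** *The functor $(-)^N$ preserves tensor products and coproducts indexed by sets in $R_\lambda$.*

*Proof.* Suppose $L$ has a presentation, belonging to $N$, with generators $\Gamma$ and relations $g\le\bigvee A$ for $(g,A)\in S$. Let $L'$ have generators $\Gamma\cap N$ and relations $g\le\bigvee(A\cap N)$ for $(g,A)\in S\cap N$. We claim that the map $L'\to L^N$, $g\mapsto[g]$, is invertible.

Let $B\subseteq\Gamma$ belong to $N$. The generators below $\bigvee B$ form the inductive closure of $B$ under the rules $S$. So to each such generator $g\notin B$ we can assign a rule $(g,A_g)$, with $A_g$ inside the closure, in such a way that the relation $g'\in A_g$ is well founded. By elementarity, some such assignment belongs to $N$. Well-founded induction then shows that every generator $g\in N$ below $\bigvee B$ satisfies $g\le\bigvee(B\cap N)$ in $L'$.

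Define $\rho(x)=\bigvee\{g\in\Gamma\cap N:g\le x\}\in L'$. We have shown that $\rho(\bigvee B)=\bigvee(B\cap N)$. For $A\subseteq L$ in $N$, take $B$ to be the set of generators below some element of $A$. This gives $\rho(\bigvee A)=\bigvee_{x\in A\cap N}\rho(x)$. So $[x]\mapsto\rho(x)$ is well defined, and it is the required inverse.

Now $L_1\otimes L_2$ is presented by $L_1\times L_2$, with the join relations imposed in each variable. The restriction of this presentation to $N$ presents $L_1^N\otimes L_2^N$. The same argument applies to the disjoint-union presentation of a coproduct whose index set is contained in $N$. These isomorphisms are the evident ones on generators, so they are natural and respect the associativity, unit, symmetry and distributivity constraints. ∎

The equations defining $\mathcal P_Y$ are built from the structure maps and the fixed data using tensor products and such coproducts. Hence $(C^N,h^N)\in\mathcal P_Y$, and there is a morphism $b_N:C^N\to Z$.

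For $c\in N$ in a component of $C$, write $b_Nc$ for $b_N[c]$. Let $\iota_e$ be the inclusion of the summand indexed by $e$. Since $\delta_\omega c$ is the join of the pure tensors below it,
$$hb_Nc=hc,\qquad \delta_\omega b_Nc=\bigvee\big\{\iota_e(b_Nc_1\otimes\dots\otimes b_Nc_n):c_i\in N,\ \iota_e(c_1\otimes\dots\otimes c_n)\le\delta_\omega c\big\}.\tag{2}$$

Let $N\subseteq N'$. Let $q$ be the quotient of $Z$ in $\mathrm{Sup}^J$ that imposes $b_Nc\le b_{N'}c$ for all such $c\in N$. By (2), the maps $h$ and $(F_\omega q)\delta_\omega$ respect these inequalities. So $q$ is a quotient of $F$-coalgebras, and is invertible because $Z$ is simple. Thus $b_Nc\le b_{N'}c$ already holds in $Z$.

Define $bc$ to be the directed join $\bigvee_{N\ni c}b_Nc$. For a subset $A$ of a component of $C$, the models containing $A$ are cofinal, so
$$b\Big(\bigvee A\Big)=\bigvee_{N\ni A}\ \bigvee_{c\in A\cap N}b_Nc=\bigvee_{c\in A}bc.$$
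Thus $b$ preserves joins. Taking the directed join of (2) gives $hb=h$ and $\delta_\omega b=(F_\omega b)\delta_\omega$. So $b:C\to Z$ is a morphism. This completes the proofs of Proposition 4.1 and Theorem A. ∎

## 6. Bases satisfying (LB)

Left adjoints preserve epimorphisms and strong epimorphisms. So stability under tensoring is automatic in the following closed braided categories.

**Locally presentable categories.** Take $\mathcal E$ to be the strong epimorphisms. These categories are locally bounded [FK] and cowellpowered [AR, 1.58].

**Categories topological over sets, pointed sets or modules.** Take surjections and embeddings. Cointersections are formed in the base and given the final structure. The discrete free object on one element is an $\mathcal E$-projective generator satisfying (B3). This covers $k$-spaces, pointed $k$-spaces, and locally convex spaces with the inductive tensor product.

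**Complete convex bornological vector spaces over $\mathbb C$.** This category is complete, cocomplete, quasi-abelian and closed symmetric monoidal for the completed tensor product [PS]. Take $\mathcal E$ to be the epimorphisms, which are the maps with dense image, and $\mathcal M$ the closed embeddings. The space $\mathbb C$ is a generator.

Here "closed" means closed under limits of bornologically convergent sequences. So an $\aleph_1$-directed union of closed subspaces is closed, which gives (B3). Closures are reached in $\omega_1$ steps, so the target of an epimorphism out of $X$ has size at most $|X|^{\aleph_0}$. This gives cowellpoweredness.

None of the categories of spaces just named is locally presentable, because none has a strong generator. Indeed, for each infinite $\kappa$ one can strictly refine the structure of some large object without changing its subspaces of size at most $\kappa$. For example, on $\ell^1(S)$ with $|S|>\kappa$, keep only the bounded sets supported on at most $\kappa$ coordinates. Nor is $\mathrm{Sup}$ locally presentable, since it is self-dual and not a preorder [AR, 1.64].

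## 7. Proof of Theorem B

### The category

Fix a field $k$. Let $\mathcal W$ be the category of vector spaces $X$ with a linear map $p:X^{**}\to X$ satisfying $p\circ p^{**}=0$. Morphisms are linear maps with $fp=pf^{**}$.

These are the algebras of the $k$-linear monad $TX=X\oplus X^{**}$. Its multiplication adds the two copies of $X^{**}$ in $TTX$ and kills $X^{****}$. This monad is exact. It is also commutative: the two canonical maps $TX\otimes TX'\to T(X\otimes X')$ both vanish on $X^{**}\otimes X'^{**}$ and agree on the other three summands.

We use the following standard theorem [Ko, Ja, Se]. Let a commutative monad on a complete and cocomplete closed symmetric monoidal category preserve reflexive coequalizers. Then its algebras form a complete and cocomplete closed symmetric monoidal category, whose tensor product classifies bimorphisms.

Thus $\mathcal W$ has a closed tensor product $\boxtimes$, with unit $I=Tk$. It classifies bilinear maps that are morphisms in each variable. By exactness of $T$, the category $\mathcal W$ is abelian, wellpowered and cowellpowered, and $I$ is a projective generator.

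Regard vector spaces as *trivial* objects, with $p=0$. Their inclusion has a left adjoint $qX=X/\operatorname{im}p$. It is strong monoidal, because bimorphisms from $X\times X'$ to a trivial object are just bilinear maps on $qX\times qX'$. We need two further facts.

**(a)** *If $u,v$ are composable morphisms with $qu=0$ and $qv=0$, then $vu=0$.* Indeed, $v$ factors linearly through $p$, so $vp=pv^{**}=0$. And $u$ lands in $\operatorname{im}p$.

**(b)** *For trivial $Y$ and $U$,*
$$Y\boxtimes U=(Y\otimes U)\oplus\Phi_YU,\qquad \Phi_YU=\frac{(Y\otimes U)^{**}}{Y^{**}\otimes U+Y\otimes U^{**}},$$
*as vector spaces. Here $\Phi_YU=\operatorname{im}p$ is a trivial subobject.* Indeed, a bilinear map is a bimorphism exactly when its extension to $T(Y\otimes U)$ kills the denominator.

In particular $\Phi_kU=0$. So the natural map $X\cong I\boxtimes X\to k\boxtimes X$ is invertible for trivial $X$. By associativity it is also invertible for $X=Y\boxtimes U$. Therefore the inclusion $j:\Phi_YU\to Y\boxtimes U$ remains injective after applying $k\boxtimes-$.

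From now on let $Y=k^{\mathbb N}$ and $\Phi=\Phi_Y$. A *system* is a vector space $X$ with linear maps $g:X\to Y$ and $\gamma:X\to\Phi X$.

**Lemma 7.1.** *No system receives a morphism from every system.*

*Proof.* Otherwise Lemma 2.1 gives a terminal system $\Omega$. By Lambek's lemma, $\Omega\cong Y\times\Phi\Omega$. In particular $\Omega$ is infinite-dimensional.

The restriction map $(Y\otimes\Omega)^{**}\to(Y^*\otimes\Omega^*)^*$ is surjective, and its target contains $Y^{**}\otimes\Omega^{**}$. It sends the denominator in (b) onto $Y^{**}\otimes\Omega+Y\otimes\Omega^{**}$. So $\Phi\Omega$ has $(Y^{**}/Y)\otimes(\Omega^{**}/\Omega)$ as a subquotient. Since $Y^{**}\ne Y$ and $\dim\Omega^{**}>\dim\Omega$, we get $\dim\Phi\Omega>\dim\Omega$, a contradiction. ∎

### The monoids

Let $A=k\oplus\bigoplus_{n\in\mathbb N}kt_n$ with $t_mt_n=0$, and let $B=k$. Both are monoids in $\mathcal W$ with trivial underlying object.

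Since $q$ is a strong monoidal left adjoint, measurings $A\boxtimes C\to k$ are ordinary measurings $A\otimes qC\to k$. These are sequences of functionals on $qC$ whose pairwise convolution products vanish. Since $Y\otimes Y$ embeds in $k^{\mathbb N\times\mathbb N}$, they are the morphisms
$$f:C\to Y\quad\text{with}\quad(f\otimes f)\Delta=0\ \text{ on }qC.\tag{3}$$

Suppose $(Z,f)$ is universal among these. We construct a system contradicting Lemma 7.1.

*Construction.* Let $U$ be the quotient of $qZ$ by the span of the elements
$$(\varphi f\otimes1)\Delta z\qquad(\varphi\in Y^*,\ z\in qZ),\tag{4}$$
and let $\pi:Z\to U$ be the projection. By (3), $f$ factors through $U$.

By the definition of $U$, the map $(f\otimes\pi)\Delta$ vanishes on $qZ$. So by (b), $(f\boxtimes\pi)\Delta=j\beta$ for a morphism $\beta:Z\to\Phi U$.

For $\varphi\in Y^*$, the morphism $(\varphi f\boxtimes f)\Delta$ has trivial target $k\boxtimes Y\cong Y$, so it vanishes by (3). Coassociativity gives
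$$(\varphi f\boxtimes j\beta)\Delta=\big((\varphi f\boxtimes f)\Delta\boxtimes\pi\big)\Delta=0.$$
Since $k\boxtimes j$ is injective, $(\varphi f\boxtimes\beta)\Delta=0$. Applying $q$ shows that $\beta$ kills the elements (4). So $\beta$ also factors through $U$, and $(U,f,\beta)$ is a system.

*Every system maps to $U$.* Let $(X,g,\gamma)$ be a system. After adding the summand $(Y,1,0)$, we may assume that $g$ has a section $i$. Regard $X$ as a trivial object and put
$$\bar\Delta=(i\boxtimes1)\,j\gamma:X\to X\boxtimes X.$$
Then $q\bar\Delta=0$, so (a) gives $(\bar\Delta\boxtimes1)\bar\Delta=0=(1\boxtimes\bar\Delta)\bar\Delta$. Adjoining a counit therefore gives a comonoid $C=I\oplus X$, with $1$ grouplike and
$$\Delta x=1\boxtimes x+x\boxtimes1+\bar\Delta x.$$

The map $(0,g):C\to Y$ satisfies (3). So there is a comonoid morphism $h:C\to Z$ with $fh=(0,g)$. In $qZ$ we have
$$(\varphi f\otimes1)\Delta(hx)=\varphi(gx)\,h(1).$$
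Since $g\neq0$, this shows that $\pi h(1)=0$, so $\pi h$ vanishes on $I$. Let $u:X\to U$ be the restriction of $\pi h$. Then $fu=g$, and on $X$ we have
$$j\beta u=(fh\boxtimes\pi h)\Delta=(g\boxtimes u)\bar\Delta=(1\boxtimes u)j\gamma=j\,\Phi(u)\gamma.$$
So $u$ is a morphism of systems. This contradicts Lemma 7.1 and proves Theorem B. ∎

The many-object theorem fails in $\mathcal W$ too. Suppose some cocategory represented measurings from $A$ to $k$. Testing against the one-object cocategory with zero hom-object shows that it has exactly one object. It would then be a universal measuring comonoid.
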